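\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\msl}{\widetilde{G}}
\newcommand{\mh}{\widetilde{H}}
\newcommand{\Of}{\mathbb O_F}
\newcommand{\Pf}{\mathbb P_F}
\newcommand{\C}{\mathbb C}
\newcommand{\half}{\frac12}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\stint}{\int^{\mathrm{st}}}

\begin{document}
\title{Whittaker dimensions for reducible unitary principal series of $\widetilde{SL_2(F)}$ via a beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reducible genuine unitary principal series representation of the $n$-fold Kubota cover of $p$-adic $SL_2$ has two irreducible summands. Szpruch determined their Whittaker dimensions for every Whittaker character. We give a short, self-contained and purely local proof of his theorem. It needs no formula for the Plancherel measure or for the entries of a local coefficients matrix, and no theory of $R$-groups. A single computation covers ramified and unramified representations of both tame and wild covers. Its key step is the factorization of $1-x^n$ inside a beta integral.
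\end{abstract}

\section{Introduction}
An irreducible representation of a quasi-split reductive group over a $p$-adic field $F$ carries, up to a scalar, at most one Whittaker functional for a given non-degenerate character. A principal series representation carries exactly one, and so it has a single generic constituent. On a covering group a principal series representation usually carries several independent Whittaker functionals, and one has to find out how its constituents share them.

We consider this question for Kubota's $n$-fold cover $\msl$ of $SL_2(F)$, \cite{Kub}. By \cite{Sz19}, genuine unitary principal series representations of $\msl$ can be reducible only for odd $n$, and the reducible ones correspond to the non-trivial quadratic characters $\theta$ of $F^*$. Let $\pi$ be the representation attached to $\theta$ and let $\psi$ be a non-trivial character of $F$. The main theorem of Szpruch's paper \cite{Sz} says that the $\pm1$ eigenspaces $\pi_\psi^\pm$ of an explicitly normalized intertwining operator on $\pi$ satisfy
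$$\dim Wh_{\psi_c}(\pi^\pm_\psi)=|n|^{-\half}\,\frac{n\pm\theta(c)}{2}$$
for all $c\in F^*$, where $\psi_c(x)=\psi(cx)$ and $|\cdot|$ is the absolute value of $F$. We reprove this in full, including the normalization and the signs, as Theorem \ref{mainthm} below.

Here is the plan of the proof. The standard intertwining operator $A$ acts on $Wh_{\psi_c}(\pi)$ through a matrix valued Tate integral $\Gamma(c)$. We need only the traces of $\Gamma(c)$ and of $\Gamma(1)^2$, and we take them under the integral sign. The first is then visibly a Tate $\gamma$-factor. The second is a beta integral over ${F^*}^n$, which we compare with the same integral over $F^*$ by means of $1-x^n=\prod_{\zeta^n=1}(1-\zeta x)$. The second trace gives the scalar $A^2$, and the first then gives the difference of the two dimensions.

The idea of reading off the dimensions from the trace of a normalized intertwining operator is taken from \cite{Sz} and from Gao's earlier treatment of the unramified case, \cite{Gao}. The description of $A$ as a Fourier multiplier is classical for $n=1$, see \cite{GGPS}. For covers see Arit\"urk \cite{Ar}, Moen \cite{Moen} and Szpruch \cite{Sz19}; the partial $\gamma$-factors of the last paper are essentially the entries of $\Gamma$. The passage from a product of gamma integrals to a beta integral is the classical one, which appears for local fields in \cite{GGPS} and \cite{ST}.

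What we simplify is the input. In \cite{Sz} the trace is obtained from the local coefficients matrix computed in \cite[Theorem 4.12]{Sz19}, and the fact that $A$ is not scalar from the theory of $R$-groups. The scalar $A^2$ is obtained in three cases: from \cite{GoSz} for tame covers, from \cite[Theorem 5.7]{Sz19} for wild covers and unramified $\theta$, and from that theorem together with an identity for the conductors of the characters of $F^*/{F^*}^n$ in the remaining case. The evaluation of the Plancherel measure in \cite{Sz19} uses in turn the local coefficients matrices, an averaging formula and a global-local argument of Gao. None of these results is used here. Our main new step is Proposition \ref{squareprop}, which yields $A^2$ in all cases at once. Apart from the definition of the cover we quote only the basic properties of the Hilbert symbol and of Tate's $\gamma$-factor, the Stone--von Neumann theorem, and the formal properties of induction and of Jacquet functors.

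Section \ref{presec} sets up the objects involved. Section \ref{mainsec} contains the two trace computations and the theorem.

\section{Preliminaries}\label{presec}
\subsection{The $p$-adic field}
Throughout, $F$ is a finite extension of $\mathbb Q_p$ with ring of integers $\Of$, maximal ideal $\Pf$, residue field of order $q$ and normalized absolute value $|\cdot|$. By a \emph{ball} we mean a set $\Pf^j$ with $j\in\mathbb Z$. We fix a non-trivial character $\psi$ of $F$, write $dx$ for the $\psi$-self-dual measure and put $d^*x=dx/|x|$.

Let $c\in F^*$ and let $\varphi$ be a scalar or matrix valued function on $F^*$ which is invariant under $1+\Pf^j$ for some $j\geq1$. Choose a ball $U_0$ on which $\psi_c$ is non-trivial. For every ball $U\supseteq\Pf^{-j}U_0$, the function $\varphi(z)/|z|$ is constant on each coset of $U_0$ outside $U$. Therefore
\begin{equation}\label{vanish}
\int_{x+U}\varphi(z)\psi(cz)\,d^*z=0\qquad(x\notin U).
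\end{equation}
In particular $\int_U\varphi(z)\psi(cz)\,d^*z$, when absolutely convergent, is the same for all large balls $U$. We denote this stable value by $\stint$. For a unitary character $\chi$ of $F^*$ and $s>0$, Tate's $\gamma$-factor is given by
\begin{equation}\label{tate}
\stint\chi(z)|z|^s\psi(z)\,d^*z=\gamma(1-s,\chi^{-1},\psi)=\epsilon(1-s,\chi^{-1},\psi)\frac{L(s,\chi)}{L(1-s,\chi^{-1})},
\end{equation}
see \cite{Tate}, \cite{ST}. For trivial $\chi$ we call this function $\kappa(s)$; it has a simple pole at $s=0$. For non-trivial $\chi$ it is regular and non-zero at $s=0$.

Let $n$ be an odd positive integer such that the group $\mu_n$ of $n^{th}$ roots of unity in $F$ has order $n$, and fix an embedding $\mu_n\subset\C^*$. The $n^{th}$ Hilbert symbol $(\cdot,\cdot)$ is a non-degenerate pairing on $F^*/{F^*}^n$, a group of order $n^2|n|^{-1}$. Since $-1\in{F^*}^n$, we have $(z,z)=(z,-1)=1$ for all $z$. We fix a subgroup $J\supseteq{F^*}^n$ of $F^*$ which is maximal among those on which the symbol is trivial. It is its own annihilator, so its index in $F^*$ is
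$$r=n|n|^{-\half}.$$

We also fix a non-trivial quadratic character $\theta$ of $F^*$. As $n$ is odd, $\theta^n=\theta$ and $\theta$ is trivial on $\mu_n$. Taking the $n^{th}$ power of a small element outside $\ker\theta$ we get an element
$$\alpha\in{F^*}^n\quad\text{with}\quad|\alpha|<1,\quad\theta(\alpha)=-1.$$

\subsection{The covering group}
For $g\in SL_2(F)$ let $\mathbf x(g)$ be the first non-zero entry in the bottom row of $g$. Kubota's group $\msl$ is the set $SL_2(F)\times\mu_n$ with the product
$$[g,\zeta][g',\zeta']=\Bigl[gg',\ \zeta\zeta'\Bigl(\frac{\mathbf x(gg')}{\mathbf x(g)},\frac{\mathbf x(gg')}{\mathbf x(g')}\Bigr)\Bigr].$$
We write $u(x)$, $h(a)$ and $w$ for the elements $[g,1]$ where $g$ is, respectively,
$$\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
The $u(x)$ form a subgroup $N\simeq F$, normalized by $\mh=\mu_n\,h(F^*)$. For $a,b,z\in F^*$ we have
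\begin{gather}
h(a)h(b)=(b,a)h(ab),\qquad wh(z)=h(z^{-1})w,\label{torus}\\
wu(-z^{-1})w=u(z)h(z)wu(z).\label{bruhat}
\end{gather}
The first relation is read off from the product. The other two hold for the underlying matrices, and all the Hilbert symbols that occur are trivial because their arguments lie in the group generated by $-1$ and $z$.

\subsection{The metaplectic torus}
Let $V$ be the space of functions $v:\mh\to\C$ with $v(\zeta h(j)t)=\zeta\theta(j)v(t)$ for $\zeta\in\mu_n$, $j\in J$, $t\in\mh$, and let $\sigma=\sigma_\theta$ be the action of $\mh$ on $V$ by right translation. It is unitary of dimension $r$. By the Stone--von Neumann theorem it is the unique irreducible genuine representation of $\mh$ in which the central elements $h(b)$, $b\in{F^*}^n$, act by $\theta(b)$.

By \eqref{torus}, the formula $(Pv)(t)=v(wtw^{-1})$ defines an involution of $V$ with $P\sigma(h(a))=\sigma(h(a))^{-1}P$. Put
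$$k(a)=P\sigma(h(a))\qquad(a\in F^*).$$
Then $k(a)^2=Id$ and
\begin{equation}\label{period}
k(ab)=\theta(b)k(a)\qquad(b\in{F^*}^n).
\end{equation}
Thus $k$ is bounded, it is invariant under an open subgroup of $\Of^*$, and $k(\alpha a)=-k(a)$. Up to sign the $k(a)$ are the displaced parity operators of a finite Heisenberg group, and the next lemma is familiar in that setting, compare \cite{Woo}.

\begin{lem}\label{finite}
For $a,b\in F^*$,
$$\tr k(a)=\theta(a),\qquad \tr\bigl(k(a)k(b)\bigr)=\begin{cases}r\,\theta(b/a)&b/a\in{F^*}^n,\\0&\text{otherwise.}\end{cases}$$
\end{lem}
\begin{proof}
Decomposing by support, $V$ is a sum of lines indexed by $F^*/J$, and $P$ permutes them by inversion. This group has odd order, so only the line of the trivial coset is preserved, and $P$ is the identity on it. Hence $\tr P=1$. For $y=a^{(n+1)/2}$ we have $\sigma(h(y))^{-1}P\sigma(h(y))=k(y^2)=\theta(a)k(a)$, which gives the first formula.

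If $b/a\in{F^*}^n$ then $k(a)k(b)=\theta(b/a)Id$ by \eqref{period}. Otherwise choose $y$ with $(b/a,y)\neq1$. Conjugation by $\sigma(h(y))$ multiplies $k(a)k(b)=\sigma\bigl(h(a)^{-1}h(b)\bigr)$ by $(b/a,y)^2\neq1$, so the trace vanishes.
\end{proof}

\subsection{The principal series and its intertwining operator}
Let $I(s)$ be the representation of $\msl$ by right translation on the smooth functions $f:\msl\to V$ such that
$$f\bigl(\zeta u(x)h(a)g\bigr)=\zeta|a|^{s+1}\sigma(h(a))f(g).$$
Our object of study is $\pi=I(0)$. It is admissible and unitary, hence semisimple. For $f\in\pi$ let $f_s\in I(s)$ be the function which agrees with $f$ on the inverse image of $SL_2(\Of)$. The standard intertwining operator from $I(s)$ to $I(-s)$ is
\begin{equation}\label{defA}
(A_sf_s)(g)=P\int_Ff_s\bigl(wu(y)g\bigr)\,dy.
\end{equation}
In \cite{Sz} the function $f$ is replaced by the scalar function $g\mapsto f(g)(1)$. Since $(Pv)(1)=v(1)$, the factor $P$ disappears in that model, and $A_s$ is the operator called $A(\theta,s,\psi)$ there.

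\begin{lem}\label{inter}
The integral \eqref{defA} converges for $\operatorname{Re}s>0$ to a rational function of $q^{-s}$ which is regular at $s=0$. Its value there defines an operator $A\in\End_{\msl}(\pi)$. If $x\mapsto f(wu(x))$ has compact support, then
\begin{equation}\label{conv}
(Af)\bigl(wu(x)\bigr)=\lim_{s\to0^+}\int_F|z|^sk(z)f\bigl(wu(x+z)\bigr)\,d^*z.
\end{equation}
\end{lem}
\begin{proof}
Putting $y=-z^{-1}$ and using \eqref{bruhat} we get
$$(A_sf_s)(wg)=\int_F|z|^sk(z)f_s\bigl(wu(z)g\bigr)\,d^*z.$$
Take a ball $U$ so small that $f_s(wu(z)g)=f_s(wg)$ for all $z\in U$ and all $s$. The region $z\notin U$ comes from a bounded set of $y$, so it contributes a polynomial in $q^{\pm s}$. On $U$ the relation $k(\alpha z)=-k(z)$ gives, for $\operatorname{Re}s>0$,
\begin{equation}\label{geom}
\int_U|z|^sk(z)\,d^*z=\frac1{1+|\alpha|^s}\int_{U\smallsetminus\alpha U}|z|^sk(z)\,d^*z.
\end{equation}
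This proves the first assertion and shows that for all small $U$
$$(Af)(wg)=\half\int_{U\smallsetminus\alpha U}k(z)f(wg)\,d^*z+\int_{F\smallsetminus U}k(z)f\bigl(wu(z)g\bigr)\,d^*z.$$
Hence $A$ commutes with right translations, while $Af$ inherits the transformation law of $I(0)$ from that of $I(-s)$. Splitting the integral in \eqref{conv} in the same way gives the last expression with $g=u(x)$.
\end{proof}

\subsection{Whittaker functionals}
For a representation $\tau$ of $\msl$ put $Wh_{\psi_c}(\tau)=\operatorname{Hom}_N(\tau,\psi_c)$, where $\psi_c(u(x))=\psi(cx)$. Let $\pi_0=\{f\in\pi\mid f(1)=0\}$. We recall two standard consequences of the Bruhat decomposition, with their proof.

\begin{lem}\label{jacquet}
\begin{enumerate}
\item For each $c\in F^*$ there is an isomorphism $\ell\mapsto\xi_\ell$ from $V^*$ to $Wh_{\psi_c}(\pi)$ such that
$$\xi_\ell(f)=\int_F\ell\bigl(f(wu(x))\bigr)\psi(-cx)\,dx\qquad(f\in\pi_0).$$
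\item $\dim\End_{\msl}(\pi)\leq2$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $f\mapsto f(wu(\cdot))$ identifies $\pi_0$ with $C_c^\infty(F,V)$, on which $N$ acts by translation, and $N$ acts trivially on $\pi/\pi_0\simeq V$. The twisted and untwisted Jacquet functors of $N$ are exact, \cite{BZ}. Together with the uniqueness of Haar measure this gives the first assertion, and shows that the Jacquet module $\pi_N$ has dimension $2r$. By Frobenius reciprocity $\End_{\msl}(\pi)=\operatorname{Hom}_{\mh}(\pi_N,|\cdot|\sigma)$. As $\sigma$ is irreducible of dimension $r$, the second assertion follows.
\end{proof}

\section{Main result}\label{mainsec}
\subsection{A matrix valued Tate integral}
For $c\in F^*$ and $s>0$ define endomorphisms of $V$ by
$$\Gamma(s,c)=\stint|z|^sk(z)\psi(cz)\,d^*z,\qquad\Gamma(c)=\lim_{s\to0^+}\Gamma(s,c).$$
The limit exists by \eqref{geom}. Substitute $z\mapsto z/c$. Then Lemma \ref{finite} and \eqref{tate} give the first of the following identities, and \eqref{period} gives the second:
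\begin{equation}\label{firsttrace}
\tr\Gamma(c)=\theta(c)\gamma(1,\theta,\psi)\neq0,\qquad\Gamma(\alpha)=-\Gamma(1).
\end{equation}

\begin{prop}\label{multprop}
In $Wh_{\psi_c}(\pi)$ we have $\xi_\ell\circ A=\xi_{\ell\circ\Gamma(c)}$ for all $\ell\in V^*$.
\end{prop}
\begin{proof}
Take a ball $U$ for which \eqref{vanish} holds with $\varphi(z)=|z|^sk(z)$ for all $s$. For $v\in V$ define $e_v\in\pi_0$ by
$$e_v\bigl(wu(x)\bigr)=\vol(U)^{-1}\mathbf 1_U(x)\psi(cx)v,$$
so that $\xi_\ell(e_v)=\ell(v)$. By \eqref{conv},
$$(Ae_v)\bigl(wu(x)\bigr)=\vol(U)^{-1}\psi(cx)\lim_{s\to0^+}\int_{-x+U}|z|^sk(z)v\,\psi(cz)\,d^*z.$$
The limit is $\Gamma(c)v$ if $x\in U$, and it is $0$ otherwise by \eqref{vanish}. Since the big Bruhat cell is dense, $Ae_v=e_{\Gamma(c)v}$. Now $\xi_\ell\circ A=\xi_{\ell'}$ for some $\ell'$, and evaluating at $e_v$ gives $\ell'(v)=\ell(\Gamma(c)v)$.
\end{proof}

\subsection{A beta integral}
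\begin{prop}\label{squareprop}
$\tr\bigl(\Gamma(1)^2\bigr)=r\,|n|\,\gamma(1,\theta,\psi)^2$.
\end{prop}
\begin{proof}
For $m\in\{1,n\}$, $0<s<\half$ and a large ball $U$ consider the absolutely convergent integral
$$Q_m(s)=\iint_{\substack{x,y\in U\\ y/x\in{F^*}^m}}\theta(y/x)|xy|^s\psi(x+y)\,d^*x\,d^*y.$$
By \eqref{tate} and Lemma \ref{finite},
$$Q_1(s)=\gamma(1-s,\theta,\psi)^2,\qquad Q_n(s)=r^{-1}\tr\bigl(\Gamma(s,1)^2\bigr).$$
So neither depends on $U$, both have limits $Q_m(0)$ as $s\to0^+$, and we have to show that $Q_n(0)=|n|Q_1(0)$.

Put $\Delta(t)=|t|/|1-t|^2$. In the variables $t=-y/x$ and $z=x+y$,
$$Q_m(s)=\theta(-1)\int_{{F^*}^m}\theta(t)\Delta(t)^s\Bigl(\int_{U_t}|z|^{2s}\psi(z)\,d^*z\Bigr)d^*t,$$
where, for $t\neq1$, $U_t$ is the ball $(1-t)(U\cap t^{-1}U)$. The integral of $|z|^{2s}\psi(z)\,d^*z$ over a ball equals $\kappa(2s)$ for large balls and tends to $0$ for small ones, so for fixed $s$ it is bounded. Also $\Delta^s$ is integrable on $F^*$, because $0<s<\half$. We may therefore let $U$ increase to $F$ by dominated convergence. We then substitute $t=x^m$, which is $m$-to-one with $d^*t=|m|\,d^*x$, and obtain
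$$Q_m(s)=\theta(-1)\,\frac{|m|}{m}\,\kappa(2s)\int_{F^*}\theta(x)\Delta(x^m)^s\,d^*x.$$
Comparing $Q_n(s)$ with $Q_1(ns)$ we find that for small $s>0$
\begin{equation}\label{compare}
\frac{n}{|n|}\,Q_n(s)=\frac{\kappa(2s)}{\kappa(2ns)}\,Q_1(ns)+\theta(-1)\kappa(2s)E(s),
\end{equation}
where $E(s)=\int_{F^*}\theta(x)\bigl(\Delta(x^n)^s-\Delta(x)^{ns}\bigr)d^*x$.

If $|x|\neq1$ then $\Delta(x)=\min(|x|,|x|^{-1})$ and the last integrand vanishes. Hence
$$E(s)=\int_{\Of^*}\theta(x)\bigl(|1-x^n|^{-2s}-|1-x|^{-2ns}\bigr)\,d^*x.$$
This integral converges absolutely and is holomorphic for $\operatorname{Re}s<\frac1{2n}$, and $E(0)=0$. Since $1-x^n=\prod_{\zeta\in\mu_n}(1-\zeta x)$,
$$E'(0)=-2\sum_{\zeta\in\mu_n}\int_{\Of^*}\theta(x)\bigl(\log|1-\zeta x|-\log|1-x|\bigr)\,d^*x.$$
Each term is zero, because $\theta(x)\,d^*x$ is invariant under $x\mapsto\zeta x$. Thus $E(s)=O(s^2)$. As $\kappa$ has a simple pole at $0$, we have $\kappa(2s)E(s)\to0$ and $\kappa(2s)/\kappa(2ns)\to n$ when $s\to0^+$. Now \eqref{compare} gives $Q_n(0)=|n|Q_1(0)$.
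\end{proof}

\subsection{Whittaker dimensions}
As in \cite{Sz}, set
$$\mathbb A(\theta,\psi)=|n|^{-\half}\gamma(1,\theta,\psi)^{-1}A,$$
and let $\pi_\psi^\pm$ be the subspace of $\pi$ on which this operator acts by $\pm1$.

\begin{thm}[{Szpruch, \cite[Theorem 1]{Sz}}]\label{mainthm}
The operator $\mathbb A(\theta,\psi)$ is an involution, and $\pi=\pi_\psi^+\oplus\pi_\psi^-$ is a sum of two non-isomorphic irreducible representations. For every $c\in F^*$,
$$\dim Wh_{\psi_c}(\pi^+_\psi)=|n|^{-\half}\,\frac{n+\theta(c)}2,\qquad\dim Wh_{\psi_c}(\pi^-_\psi)=|n|^{-\half}\,\frac{n-\theta(c)}2.$$
\end{thm}
\begin{proof}
The minimal polynomial of $A$ has degree at most $2$ by Lemma \ref{jacquet}, and it annihilates every $\Gamma(c)$ by Proposition \ref{multprop}. By \eqref{firsttrace}, $\Gamma(1)$ has an eigenvalue $\lambda\neq0$, and $-\lambda$ is an eigenvalue of $\Gamma(\alpha)$. So the minimal polynomial is $X^2-\lambda^2$. In particular $\Gamma(1)^2=\lambda^2Id$, and Proposition \ref{squareprop} gives $\lambda^2=|n|\gamma(1,\theta,\psi)^2$. Thus $\mathbb A(\theta,\psi)$ is a non-scalar involution. Since $\pi$ is semisimple and $\dim\End_{\msl}(\pi)\leq2$, the two eigenspaces are irreducible and non-isomorphic.

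Composition with $\mathbb A(\theta,\psi)$ acts by $+1$ and $-1$ on the two summands of
$$Wh_{\psi_c}(\pi)=Wh_{\psi_c}(\pi_\psi^+)\oplus Wh_{\psi_c}(\pi_\psi^-).$$
The sum of their dimensions is $r=n|n|^{-\half}$. The difference is the trace of this action, which by Proposition \ref{multprop} and \eqref{firsttrace} equals
$$|n|^{-\half}\gamma(1,\theta,\psi)^{-1}\tr\Gamma(c)=|n|^{-\half}\theta(c).$$
The two formulas follow.
\end{proof}

\begin{remark}
The case $c=1$ shows that $\pi_\psi^+$ is the summand with the larger space of $\psi$-Whittaker functionals, which is how it is defined in the introduction of \cite{Sz}. So the labeling does not depend on $J$. Replacing $w$ by another lift of the same matrix multiplies $A$ by a non-trivial element of $\mu_n$, so our lift is the only one for which $\mathbb A(\theta,\psi)$ is an involution.
\end{remark}

\begin{remark}
The proof explains why the two dimensions differ by $|n|^{-\half}$, and not by $1$ as for tame covers. The trace of $A$ on $Wh_{\psi_c}(\pi)$ is the same as for the linear group, whereas $A^2$ is multiplied by $|n|$, the Jacobian of $x\mapsto x^n$ with respect to $d^*x$.
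\end{remark}

\end{document}
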